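\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\het}{\operatorname{het}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}

\title{A dimension-free approximation algorithm for\\ linear and circular seriation with errors}
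\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider seriation with errors, where the input is an arbitrary matrix $A$ of nonnegative similarities between $n$ objects, and the task is to find a linear or a circular Robinsonian matrix close to $A$ in the entrywise $\ell_p$ norm. We make three contributions. First, for every fixed $1\le p<\infty$ and $\varepsilon>0$ we give a randomized polynomial-time algorithm with expected error at most $K\cdot\OPT+\varepsilon\|A\|_p$, where $K$ is an absolute constant. This is a constant-factor approximation at every fixed relative noise level, with no assumption on strictness, density or the noise, and it includes least-squares seriation. Second, as the main tool, we show that a Robinson matrix admits low-diameter partitions with constant loss with respect to any pseudometric. Finally, we show that some multiplicative loss is unavoidable, even in the presence of the additive term.
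\end{abstract}

\section{Introduction}

Seriation asks for an arrangement of $n$ objects in which similar objects are close to each other. The arrangement is a line in archaeological dating \cite{robinson}, and a circle in the assembly of circular genomes or in tomography from unknown angles \cite{recanati,coifman}. The ideal input is a \emph{Robinson matrix}, whose similarities decay as one moves away from an object. For such inputs the order can be found in optimal time, both on the line \cite{prea} and, in the strict case, on the circle \cite{ags,carmona}. However, measured data are almost never Robinson, and one wrong entry can make these algorithms reject the input. What is needed in practice is a Robinson matrix that \emph{fits} the data. Least-squares fitting has been done with heuristics for decades \cite{hubert94,hubert98}. Carmona, Chepoi, Naves and Pr\'ea \cite{carmona} pose approximation by circular Robinson matrices as an open problem, and note that no polynomial-time algorithm is known for $1<p<\infty$ even on the line.

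\subsection{Our contributions}

Our first contribution is an algorithm for this fitting problem. Let $\OPT$ be the $\ell_p$ distance from $A$ to the linear, or to the circular, Robinsonian matrices. For fixed $p$ and $\varepsilon$, the algorithm runs in polynomial time and returns an order, together with a matrix $\widehat R$ that is Robinson for it, such that
\begin{equation}\label{eq:main}
 \E\|A-\widehat R\|_p\le K\cdot\OPT+\varepsilon\|A\|_p
\end{equation}
(cf.\ Theorem~\ref{thm:main}). The constant $K$ does not depend on $n$, $p$ or $\varepsilon$. Thus, if a Robinsonian matrix explains the data up to relative error $\delta$, for any fixed $\delta>0$, we find one with relative error $\mathcal O(\delta)$. To our knowledge this is the first such dimension-free guarantee for any finite $p$, on the line or on the circle.

The additive term in \eqref{eq:main} is relative to the norm of the data. By contrast, methods for dense problems \cite{frieze} have additive errors proportional to $n^{2/p}\max A$, which for a narrow band matrix exceeds the error of the zero matrix. To obtain \eqref{eq:main} we must fit neighbourhoods of all sizes at once, without losing a constant factor at each of the $\Theta(\log n)$ scales.

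Our second contribution is a partitioning result that makes this possible. For a linear Robinson matrix and \emph{any} pseudometric on the objects, there is a random partition into sets of small diameter that cuts only a constant multiple of the fractional cost (cf.\ Lemma~\ref{lem:partition}). For general weights the loss is logarithmic.

Our third contribution shows that the form of \eqref{eq:main} cannot be improved to an additive approximation scheme: $K$ cannot be taken arbitrarily close to $1$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (cf.\ Proposition~\ref{prop:hard}).

Our result has two limitations. We do not remove the additive term, so a constant-factor approximation in the regime $\OPT=o(\|A\|_p)$ remains open. Also, $K$ is large and the exponent of the running time grows rapidly with $p$ and $1/\varepsilon$, so the algorithm is not meant to be practical.

\subsection{Related Work}

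\paragraph{Linear Seriation.}
Fitting a Robinsonian matrix is NP-hard in the $\ell_1$ norm \cite{barthelemy} and in the $\ell_\infty$ norm \cite{cfs}. For $\ell_\infty$, Chepoi and Seston \cite{cs} gave a factor $16$ approximation. For $\ell_1$, Ghandehari and Janssen \cite{gj} bound the distance to a Robinson matrix by a count of local violations, once the order is given. Statistical guarantees are known under random noise and regularity assumptions on the signal \cite{issartel}.

\paragraph{Circular Seriation.}
We use the class of Armstrong, Guzm\'an and Sing Long \cite{ags}, in which every row is unimodal around the circle. Equivalently, every ball is an arc \cite{brucker}. It is called quasi-circular in \cite{carmona}. The algorithms of \cite{ags,carmona} require exact strict inputs, and the fitting methods of \cite{hubert98} come without guarantees.

\paragraph{Other fitting problems.}
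Additive schemes were recently obtained for low-dimensional Euclidean embeddings \cite{abh}. Ultrametrics and tree metrics can be fitted in $\ell_1$ within a constant factor \cite{cdkpt,an}. Our bottom-up rounding of a linear program follows the pattern of these last two works. We also use Baker's shifting technique \cite{baker}, the labeling algorithm of Kleinberg and Tardos \cite{kt}, the planar decompositions of Klein, Plotkin and Rao \cite{kpr}, and a good-$\lambda$ argument in the style of Burkholder and Gundy \cite{bg}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problem} states the fitting problem. Section~\ref{sec:tools} recalls two classical algorithms and presents the partitioning lemma. Section~\ref{sec:algo} describes and analyzes the algorithm. Section~\ref{sec:hard} contains the lower bound. Two longer proofs are given in Appendix~\ref{app}.

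\section{Preliminaries}\label{sec:prelim}

We fix a set $\X$ of $n$ objects and a real number $p\ge1$. A \emph{similarity} is a symmetric nonnegative matrix $B$ indexed by $\X$, with zero diagonal. Its row at $x$ is $B_x$. The symbol $\|\cdot\|$ denotes the entrywise $\ell_p$ norm, and sums over $x,y$ run over ordered pairs. Inputs are rational. The algorithm only needs $p$-th powers up to a factor of two, so we ignore their precision.

We write $a\lesssim b$ if $a\le C^pb$ for an absolute constant $C$. In particular, $(a+b)^p\lesssim a^p+b^p$ for $a,b\geq 0$, and we use this without comment. We also use the formula $a^p=\int_0^\infty\one[a>t]\,dt^p$, where $dt^p=pt^{p-1}dt$.

An \emph{interval} of a linear order, or an \emph{arc} of a cyclic order, is a set of consecutive objects. The whole set $\X$ counts as an arc.

\section{The fitting problem and Robinson similarities}\label{sec:problem}

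\subsection{Robinson similarities}

For a similarity $R$ and $t\ge0$, the \emph{ball} around $x$ is $N_t(x)=\{x\}\cup\{y:R(x,y)>t\}$.

\begin{defi}
A similarity is \emph{linear Robinson} for a linear order if all its balls are intervals. It is \emph{circular Robinson} for a cyclic order if all its balls are arcs. It is linear or circular \emph{Robinsonian} if such an order exists.
\end{defi}

In the linear case this says that $R(x,z)\le\min\{R(x,y),R(y,z)\}$ for $x<y<z$. In the circular case it says that each row, read around the circle from the diagonal, is first non-increasing and then non-decreasing. The following facts are immediate.

\begin{obs}\label{obs:closure}
A linear Robinson matrix is circular Robinson for the induced cyclic order. For a fixed order, each class is closed under entrywise maxima. Each class is also closed under applying to the entries a non-decreasing function that fixes $0$.
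\end{obs}

Let $\cM$ be either the linear or the circular Robinsonian similarities. The \emph{fitting problem} is the following.
\begin{center}
\emph{Given a similarity $A$, find $R\in\cM$ for which $\|A-R\|$ is as small as possible.}
\end{center}
We denote the minimum by $\OPT$. Fitting a dissimilarity $D$ is the same problem with $A=\max D-D$ off the diagonal, since fits can be truncated to the range $[0,\max D]$.

\subsection{Partitions and representatives}

\begin{defi}
For a similarity $B$ and a partition $\cP$ of $\X$, the \emph{cut}, the \emph{heterogeneity} and the \emph{height} are
\begin{gather*}
 \cut(B,\cP)=\sum_{x,y\text{ in different parts}}B(x,y)^p,\qquad
 \het(B,\cP)=\sum_{Z\in\cP}\frac1{|Z|}\sum_{x,y\in Z}\|B_x-B_y\|^p,\\
 \hgt(B)=\sum_x\max_yB(x,y)^p.
\end{gather*}
\end{defi}

Let $R$ be Robinsonian. Choose a uniformly random \emph{representative} in each part of $\cP$, independently, and let $\rho(x)$ be the representative of the part of $x$. For $x\ne y$ define
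\[
 R^\rho(x,y)=\begin{cases}R(\rho(x),\rho(y))&\text{if }\rho(x)\ne\rho(y),\\ \max_zR(\rho(x),z)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:rep}
The matrix $R^\rho$ is Robinson, of the same kind as $R$, for every order that lists the parts consecutively in the order of their representatives. If all parts have at most $\kappa+1$ elements, then $\E\hgt(R^\rho)\le\hgt(R)$ and, for every similarity $B$,
\[
 \E\|B-R^\rho\|^p\lesssim\|B-R\|^p+\het(B,\cP)+\kappa\big(\hgt(B)+\hgt(R)\big).
\]
\end{lemma}

\begin{proof}
A ball of $R^\rho$ around $x$ is either $\{x\}$, or the union of the parts whose representatives lie in a ball of $R$ around $\rho(x)$. This proves the first claim. Row $x$ of $R^\rho$ is bounded by $\max_zR(\rho(x),z)$, which proves the bound on the height. It also shows that pairs inside a part contribute $\lesssim\kappa(\hgt(B)+\hgt(R))$ in expectation.

For $x,y$ in different parts, pass from $B(x,y)$ to $B(\rho(x),y)$, then to $B(\rho(x),\rho(y))$, and then to $R(\rho(x),\rho(y))$. The representatives $\rho(x)$ and $\rho(y)$ are independent and uniform. Hence the expected sums of the $p$-th powers of the three differences are at most $\het(B,\cP)$, $\het(B,\cP)$ and $\|B-R\|^p$.
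\end{proof}

\section{Uniform labeling and low-diameter partitions}\label{sec:tools}

\subsection{Two classical algorithms}

\begin{theorem}[\cite{kt}]\label{thm:kt}
Given a finite set of labels, costs $u(x,S)\ge0$ for each object $x$ and label $S$, and weights $w(x,y)\ge0$, one can find in polynomial time a labeling $x\mapsto S(x)$ for which
\[
 \sum_xu(x,S(x))+\sum_{x,y}w(x,y)\,\one[S(x)\ne S(y)]
\]
is at most twice its minimum.
\end{theorem}

\begin{theorem}[\cite{kpr,ft}]\label{thm:kpr}
There is an absolute constant $C$ with the following property. Given a planar graph with nonnegative edge lengths and $\delta>0$, one can sample in polynomial time a partition of the vertices such that vertices in the same part are at graph distance at most $\delta$, and two vertices at graph distance $\ell$ are separated with probability at most $C\ell/\delta$.
\end{theorem}

\subsection{Partitioning a Robinson matrix}

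The support of a Robinson matrix may contain cliques of any size, so Theorem~\ref{thm:kpr} does not apply to it. Nevertheless, its conclusion holds on average over the entries. The next result is proved in Appendix~\ref{app:partition}.

\begin{lemma}\label{lem:partition}
Let $Q$ be linear Robinson for a given order, let $d$ be any pseudometric on $\X$, and let $\delta>0$. One can sample in polynomial time a partition of $\X$ into sets of $d$-diameter at most $\delta$ such that, for an absolute constant $C$,
\[
 \E\sum_{x,y\text{ separated}}Q(x,y)\le\frac C\delta\sum_{x,y}Q(x,y)\,d(x,y).
\]
\end{lemma}

\section{A dimension-free algorithm for Robinson fitting}\label{sec:algo}

The algorithm splits $A$ into matrices $A_1,\dots,A_m$ that describe neighbourhoods of increasing size, and fits each of them separately. The resulting orders need not agree. To reconcile them, it builds nested partitions $\cQ_0,\dots,\cQ_m$ such that $A_i$ is mostly supported inside the parts of $\cQ_i$, and its rows are nearly constant on the parts of $\cQ_{i-1}$. The fit of $A_i$ then only has to order the parts of $\cQ_{i-1}$ within each part of $\cQ_i$. These choices do not interfere with each other.

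Throughout, $M\ge2$ is an integer that controls the additive error, and
\[
 \cE=\OPT^p+\|A\|^p/M,\qquad k=4M\,2^{M^2}.
\]
The constants hidden in $\lesssim$ do not depend on $M$.

\subsection{Preliminaries part I: splitting a matrix into scales}

Fix a \emph{shift} $s\in\{0,\dots,M^2-1\}$. Let $r_1<\dots<r_{m-1}$ be the numbers $2^{s+jM^2}$, with $j\ge0$ an integer, that are at most $n/(4M)$. If there are none, then $m=1$. Put $c_0=1$, $c_i=Mr_i$ for $0<i<m$, and $c_m=n$. Then $c_i\le kc_{i-1}$.

For $0<i<m$, let $\theta_i(x)$ be the $r_i$-th largest entry of $A_x$. Put $\theta_0=\infty$ and $\theta_m=0$. For $1\le i\le m$ define
\begin{equation}\label{eq:scales}
 A_i(x,y)=\begin{cases}\min\{A(x,y),\theta_{i-1}(x),\theta_{i-1}(y)\}&\text{if }A(x,y)>\max\{\theta_i(x),\theta_i(y)\},\\0&\text{otherwise.}\end{cases}
\end{equation}
For $i<m$, each row of $A_i$ has fewer than $r_i$ nonzero entries. We measure a fit of $A_i$ by the loss
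\[
 L_i(R)=\|A_i-R\|^p+(c_{i-1}-1)\big(\hgt(A_i)+\hgt(R)\big).
\]
Let $\cM_i$ be the linear Robinsonian similarities for $i<m$, and let $\cM_m=\cM$. Thus the circle matters only at the largest scale. The next result is proved in Appendix~\ref{app:scales}.

\begin{prop}\label{prop:scales}
For some shift $s$ there are matrices $R_i^*\in\cM_i$ and partitions $\cP_0,\dots,\cP_m$ with the following properties, where $\cE_i=L_i(R_i^*)$.
\begin{enumerate}
\item $\cP_0$ consists of singletons, $\cP_m=\{\X\}$, and each part of $\cP_i$ is a union of at most $k$ parts of $\cP_{i-1}$.
\item $\cut(A_i,\cP_i)+\het(A_i,\cP_{i-1})\lesssim\cE_i$ for every $i$.
\item $\sum_i\cE_i\lesssim\cE$, \ $\|A-\max_iA_i\|^p\lesssim\cE$, \ and \ $\sum_i\|A_i\|^p\lesssim\|A\|^p$.
\end{enumerate}
\end{prop}

The algorithm tries every shift. In the analysis we fix the one given by Proposition~\ref{prop:scales}. The objects $R_i^*$ and $\cP_i$ are used only for comparison.

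\subsection{Preliminaries part II: fitting a single scale}

\begin{lemma}\label{lem:single}
In time $n^{\mathcal O(k^4)}$, up to a polynomial factor in the input size, one can compute $R_i\in\cM_i$ and a Robinson order for it such that $L_i(R_i)\lesssim\cE_i$.
\end{lemma}

\begin{proof}
Write $B=A_i$. Take as labels the nonempty sets $S\subseteq\X$ of at most $k$ \emph{centers}, with
\[
 u(x,S)=\min_{z\in S}\|B_x-B_z\|^p,\qquad w(x,y)=B(x,y)^p.
\]
Choose the best center in each part of $\cP_{i-1}$, and label each part of $\cP_i$ by the centers it contains. This labeling costs at most $\het(B,\cP_{i-1})+\cut(B,\cP_i)\lesssim\cE_i$. For $i<m$, Theorem~\ref{thm:kt} therefore finds a labeling of cost $\lesssim\cE_i$. For $i=m$ we take the best constant labeling instead, and the same bound holds.

Objects with the same label form a \emph{group}. Let $z(x)\in S(x)$ be the center attaining $u(x,S(x))$, and let $U=\sum_x\|B_x-B_{z(x)}\|^p\lesssim\cE_i$.

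If $i<m$, move every $x$ with $B(z,x)=0$ for all $z\in S(x)$ to a group of its own. For $y$ in the former group of $x$ we have $B(y,x)=B_y(x)-B_{z(y)}(x)$, so the cut grows by at most $2U$. Every group now has at most $kr_i\le k^2c_{i-1}$ elements. For $i=m$ the only group has $n\le kc_{m-1}$ elements.

Divide each group according to $z(x)$, and then into as few \emph{cells} of at most $c_{i-1}$ elements as possible. Each group has at most $k+k^2$ cells, and the partition into cells has heterogeneity $\lesssim U$.

Apply Lemma~\ref{lem:rep} to $R_i^*$ and the cells, and set the entries between different groups to zero. For some choice of representatives we obtain a matrix of $\cM_i$ with loss $\lesssim\cE_i$. Now round each of its entries to the nearest entry of $B$. This is a non-decreasing map fixing $0$, and it at most doubles each entry and each error.

Hence some matrix with loss $\lesssim\cE_i$ has all of the following properties. It vanishes between groups. It takes its values among the entries of $B$. Off the diagonal, it is constant on each pair of cells. It is Robinson for an order in which groups and cells are consecutive. The loss of such matrices is a sum over the groups, and each group has $n^{\mathcal O(k^4)}$ candidates. We try them all.
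\end{proof}

\subsection{The multiscale fitting algorithm}

The procedure is summarized in Algorithm~\ref{alg:main}. We describe its remaining steps in turn.

\begin{algorithm}[ht]
\caption{\texttt{Multiscale Fitting}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: a similarity $A$, a class $\cM$, an integer $M$
\FOR{$s=0,\dots,M^2-1$}
\STATE Compute $A_1,\dots,A_m$ by \eqref{eq:scales}, and $R_1,\dots,R_m$ by Lemma~\ref{lem:single}
\STATE Solve the linear program of Section~\ref{sec:lp}
\FOR{$i=1,\dots,m-1$}
\STATE Sample the partition $\cC_i$ (Section~\ref{sec:classes})
\STATE Merge parts of $\cQ_{i-1}$ along $\cC_i$ to obtain $\cQ_i$ (Section~\ref{sec:merge})
\ENDFOR
\STATE Assemble an order and a matrix $\widehat R$ (Section~\ref{sec:assemble})
\ENDFOR
\STATE \textbf{Output}: the order and the matrix $\widehat R$ with the smallest $\|A-\widehat R\|$
\end{algorithmic}
\end{algorithm}

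\subsubsection{A linear program linking the scales}\label{sec:lp}

For each scale $j\ge2$ and all $u,x\in\X$, the program has a probability distribution $\nu_{j,u,x}$ on the set of entries of $A_j$. It represents a corrected value of $A_j(x,u)$. For $i<m$ there are also variables $d_i(x,y)$, subject to
\begin{equation}\label{eq:constraint}
 d_i(x,y)\ge\big|\nu_{j,u,x}([t,\infty))-\nu_{j,u,y}([t,\infty))\big|
\end{equation}
for all $j>i$, all $u$, and all entries $t$ of $A_j$. The objective to be minimized is $\sum_{j\ge2}G_j+\sum_{i<m}H_i$, where
\[
 G_j=\sum_{u,x}\E_{\xi\sim\nu_{j,u,x}}|\xi-A_j(x,u)|^p,\qquad H_i=\sum_{x,y}A_i(x,y)^p\,d_i(x,y).
\]
We fix an optimal solution in which $d_i(x,y)$ equals the maximum of the right-hand sides of \eqref{eq:constraint}. Then $d_i$ is a pseudometric bounded by $1$.

\begin{lemma}\label{lem:lp}
$\sum_jG_j+\sum_iH_i\lesssim\cE$.
\end{lemma}

\begin{proof}
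Let $\nu_{j,u,x}$ be the law of $A_j(y,u)$ for $y$ uniform in the part of $\cP_{j-1}$ containing $x$. Let $d_i(x,y)$ indicate whether $\cP_i$ separates $x$ and $y$. This is feasible because $\cP_i$ refines $\cP_{j-1}$ for $j>i$. Its value is at most $\sum_i\big(\het(A_i,\cP_{i-1})+\cut(A_i,\cP_i)\big)\lesssim\cE$.
\end{proof}

\subsubsection{Partitioning one scale}\label{sec:classes}

For $i<m$, apply Lemma~\ref{lem:partition} to the matrix with entries $R_i(x,y)^p$, the pseudometric $d_i$, and $\delta=1/8$. Also cut the order of $R_i$ into blocks of $c_i$ consecutive objects, with a uniformly random offset. Let $\cC_i$ be the common refinement of these two partitions. We call its parts \emph{classes}. Each class has at most $c_i$ elements and $d_i$-diameter at most $1/8$.

\begin{lemma}\label{lem:classes}
$\E\cut(A_i,\cC_i)\lesssim H_i+\cE_i+\|A_i\|^p/M$.
\end{lemma}

\begin{proof}
Since $d_i\le1$, we may exchange $A_i$ and $R_i$ on both sides of Lemma~\ref{lem:partition} at a cost $\lesssim\|A_i-R_i\|^p\lesssim\cE_i$. So the first partition has expected cut $\lesssim H_i+\cE_i$.

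Call a pair \emph{far} if its positions in the order of $R_i$ differ by more than $2r_i$. The blocks separate any other pair with probability at most $2/M$. Suppose that a ball $N_t(x)$ of $R_i$ contains an object far from $x$. Then it contains more than $2r_i$ objects $y\ne x$, and at least half of them satisfy $A_i(x,y)=0$. Integrating against $dt^p$ and summing over $x$ gives
\[
 \sum_{x,y\text{ far}}R_i(x,y)^p\le2\sum_{x,y:\,A_i(x,y)=0}R_i(x,y)^p\le2\|A_i-R_i\|^p.
\]
Hence the far pairs contribute $\lesssim\cE_i$ to the cut of $A_i$.
\end{proof}

\subsubsection{Merging across scales}\label{sec:merge}

Let $\eta=2^{-p-2}$, and let $\cQ_0$ consist of singletons. For $i=1,\dots,m-1$ we obtain $\cQ_i$ from $\cQ_{i-1}$ as follows. For each class $C\in\cC_i$, merge into one new part all the parts $Z\in\cQ_{i-1}$ with
\[
 |Z\cap C|\ge(1-\eta)|Z|,
\]
if there are any. The remaining parts are kept as they are. Finally, put $\cQ_m=\{\X\}$. By induction, for $i<m$ the parts of $\cQ_i$ have at most $c_i/(1-\eta)$ elements, and hence at most $2c_i-1$.

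We record the merges in a forest whose leaves are the singletons. Each merge creates a node, even if only one part takes part in it. The \emph{core} of this node is its intersection with the class $C$, and a leaf is its own core. Thus
\begin{equation}\label{eq:core}
 \text{the core of a node contains a $(1-\eta)$-fraction of that node and of each of its children.}
\end{equation}

A part built through many merges can have large $d_i$-diameter. The next lemma shows that this causes no loss in terms of the number of scales.

\begin{lemma}\label{lem:het}
$\het(A_j,\cQ_{j-1})\lesssim G_j$ for every $j\ge2$.
\end{lemma}

\begin{proof}
Fix $u\in\X$ and $Z_0\in\cQ_{j-1}$. Write $f(x)=A_j(x,u)$, $\nu_x=\nu_{j,u,x}$ and $g(x)=\E_{\xi\sim\nu_x}|\xi-f(x)|^p$. For each node $Z$ of the tree rooted at $Z_0$, let $\nu_Z$ be the distribution of a fixed object of its core. All merges in this tree happened at stages $i<j$. So by \eqref{eq:constraint}, for every $x$ in the core of $Z$, the measures $\nu_x$ and $\nu_Z$ differ by at most $1/8$ on every half-line.

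Let $\mu$ be a median of $\nu_{Z_0}$. It suffices to prove
\begin{equation}\label{eq:median}
 \sum_{x\in Z_0}|f(x)-\mu|^p\lesssim\sum_{x\in Z_0}g(x),
\end{equation}
and then to sum over $u$ and $Z_0$. We bound the terms with $f(x)<\mu$. The other terms are handled by reversing the real line.

For $\lambda>0$, call a node $Z$ \emph{$\lambda$-low} if $\nu_Z([\mu-\lambda,\infty))<1/4$. The root is never $\lambda$-low. Let $\Omega_\lambda$ be the union of the $\lambda$-low nodes. It is the disjoint union of the topmost ones, and $\Omega_{2\lambda}\subseteq\Omega_\lambda$. Put
\[
 b(\lambda)=\big|\{x\in Z_0:g(x)\ge\tfrac18(\lambda/2)^p\}\big|,\qquad\text{so that}\qquad\int_0^\infty b(\lambda)\,d\lambda^p\lesssim\sum_{x\in Z_0}g(x).
\]

The parent of a topmost $\lambda$-low node is not $\lambda$-low. Applying \eqref{eq:core} to these parents, all but $\eta|\Omega_\lambda|$ objects of $\Omega_\lambda$ satisfy $\nu_x([\mu-\lambda,\infty))\ge1/8$. Applying \eqref{eq:core} to the topmost $2\lambda$-low nodes, at least $(1-\eta)|\Omega_{2\lambda}|$ objects of $\Omega_{2\lambda}$ satisfy $\nu_x((-\infty,\mu-2\lambda))\ge5/8$. If $x$ satisfies both inequalities, then one of the two half-lines is at distance at least $\lambda/2$ from $f(x)$, so $x$ is counted by $b(\lambda)$. Therefore
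\[
 (1-\eta)|\Omega_{2\lambda}|\le\eta|\Omega_\lambda|+b(\lambda).
\]
The integral $I=\int_0^\infty|\Omega_\lambda|\,d\lambda^p$ is finite, because $\Omega_\lambda$ is empty for large $\lambda$. Integrating the last inequality gives
\[
 \big((1-\eta)2^{-p}-\eta\big)I\le\int_0^\infty b(\lambda)\,d\lambda^p.
\]
The coefficient of $I$ is at least $2^{-p-1}$, so $I\lesssim\sum_{x\in Z_0}g(x)$.

Finally, suppose $f(x)<\mu-2\lambda$ and $x\notin\Omega_\lambda$. The leaf $\{x\}$ is not $\lambda$-low, so $g(x)\ge\lambda^p/4$. Hence at most $|\Omega_\lambda|+b(\lambda)$ objects of $Z_0$ satisfy $f(x)<\mu-2\lambda$. Integrating once more proves \eqref{eq:median}.
\end{proof}

\begin{lemma}\label{lem:cut}
$\cut(A_i,\cQ_i)\lesssim\cut(A_i,\cC_i)+\het(A_i,\cQ_{i-1})$ for every $i<m$.
\end{lemma}

\begin{proof}
Write $B=A_i$, and let $\gamma(x)$ be the sum of $B(x,w)^p$ over all $w$ outside the class of $x$. Call $x$ \emph{displaced} if its class contains less than a $(1-\eta)$-fraction of the part $Z\in\cQ_{i-1}$ containing $x$. Two objects of one class that are not displaced lie in the same part of $\cQ_i$. So it suffices to bound the sum of $\|B_x\|^p$ over displaced $x$.

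If $x$ is displaced, more than $\eta|Z|$ objects $y\in Z$ lie in other classes. For such a $y$, every $w$ is outside the class of $x$ or outside the class of $y$. Hence
\[
 \|B_x\|^p\lesssim\gamma(x)+\gamma(y)+\|B_x-B_y\|^p.
\]
Average over these $y$ and sum over $x$. The result is $\lesssim\eta^{-1}\big(\cut(B,\cC_i)+\het(B,\cQ_{i-1})\big)$, and $\eta^{-1}\lesssim1$.
\end{proof}

\subsubsection{Assembling the order}\label{sec:assemble}

For each $i$, choose random representatives $\rho_i$ for the partition $\cQ_{i-1}$. Inside each part of $\cQ_i$, list the parts of $\cQ_{i-1}$ in the order that their representatives have in the order of $R_i$. Since the partitions are nested, this defines one order of $\X$.

Let $\widehat R_i$ be $R_i^{\rho_i}$ with the entries between different parts of $\cQ_i$ set to zero. The output is the entrywise maximum
\[
 \widehat R=\max_i\widehat R_i.
\]

\subsection{Analysis of the multiscale fitting algorithm}

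\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Fix $1\le p<\infty$ and $\varepsilon>0$, and let $\cM$ be the linear or the circular Robinsonian similarities. For a suitable $M=M(p,\varepsilon)$, Algorithm~\ref{alg:main} runs in polynomial time. On every similarity $A$ it returns a matrix $\widehat R\in\cM$, with a Robinson order for it, such that
\[
 \E\|A-\widehat R\|_p\le K\min_{R\in\cM}\|A-R\|_p+\varepsilon\|A\|_p.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rep}, each $\widehat R_i$ with $i<m$ is linear Robinson for the assembled order, and $\widehat R_m$ is Robinson of the required kind for the same order. Observation~\ref{obs:closure} gives $\widehat R\in\cM$. This holds for every shift.

Now fix the shift of Proposition~\ref{prop:scales}. The parts of $\cQ_{i-1}$ have at most $2(c_{i-1}-1)+1$ elements. So Lemma~\ref{lem:rep} gives
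\[
 \E\|A_i-\widehat R_i\|^p\lesssim L_i(R_i)+\E\het(A_i,\cQ_{i-1})+\E\cut(A_i,\cQ_i).
\]
The heterogeneity vanishes for $i=1$, and the cut vanishes for $i=m$. Summing over $i$ and applying Lemmas~\ref{lem:single}, \ref{lem:classes}, \ref{lem:het} and \ref{lem:cut}, we get
\[
 \sum_i\E\|A_i-\widehat R_i\|^p\lesssim\sum_i\cE_i+\sum_jG_j+\sum_iH_i+\frac1M\sum_i\|A_i\|^p\lesssim\cE.
\]
The last step uses Lemma~\ref{lem:lp} and Proposition~\ref{prop:scales}. Since $|\max_ia_i-\max_ib_i|^p\le\sum_i|a_i-b_i|^p$,
\[
 \E\|A-\widehat R\|^p\lesssim\|A-\max_iA_i\|^p+\sum_i\E\|A_i-\widehat R_i\|^p\lesssim\cE.
\]
That is, $\E\|A-\widehat R\|^p\le K^p(\OPT^p+\|A\|^p/M)$ for an absolute constant $K$. Take $p$-th roots, use Jensen's inequality, and choose $M\ge(K/\varepsilon)^p$.

There are $M^2$ shifts and $\mathcal O(\log n)$ scales. The linear program has polynomial size, and $k$ depends only on $M$. So the running time is polynomial.
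\end{proof}

\begin{coro}
For every fixed $p$ and $\delta>0$, linear and circular Robinson fitting have a randomized polynomial-time $(K+1)$-approximation on the inputs with $\OPT\ge\delta\|A\|_p$.
\end{coro}

\begin{proof}
Take $\varepsilon=\delta$.
\end{proof}

The graphs with a linear Robinsonian adjacency matrix are the proper interval graphs \cite{roberts}. This gives a consequence for graph editing that is meaningful for sparse graphs too.

\begin{coro}
Fix $\varepsilon>0$. Given a graph $G$ that is $q$ edge edits away from a proper interval graph, one can find in randomized polynomial time a proper interval graph at expected edit distance at most $Kq+\varepsilon|E(G)|$ from $G$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} with $p=1$ to the adjacency matrix $A$. For $0\le t<1$, the pairs with $\widehat R(x,y)>t$ form a proper interval graph. The average over $t$ of its edit distance from $G$ is at most $\|A-\widehat R\|_1/2$. Return the best one.
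\end{proof}

\section{Necessity of a multiplicative loss}\label{sec:hard}

One could hope to replace $K$ by $1$, given that an additive error is allowed. We rule this out using the traveling salesman problem with distances one and two. There are constants $\Delta$ and $\beta>0$ for which it is NP-hard to approximate that problem within $1+\beta$, even when the graph of unit distances has maximum degree $\Delta$ \cite{py,almss}.

\begin{prop}\label{prop:hard}
Let $p=1$ and consider the linear case. There is $\gamma>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm returns a fit and its order with expected error at most $(1+\gamma)\OPT+\gamma\|A\|_1$ on every input.
\end{prop}

\begin{proof}
Let $G=(V,E)$ be the graph of unit distances, with $N$ vertices. Let $\varphi$ be the largest number of edges in a \emph{linear forest} of $G$, that is, a union of vertex-disjoint paths. Every tour has length at least $2N-\varphi-1$, and a linear forest with $f$ edges yields a tour of length at most $2N-f$. It therefore suffices to find a linear forest with $\varphi-\mathcal O(\gamma N)$ edges in expectation.

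Replace each vertex $v$ by a set $Z_v$ of $\Delta+1$ objects with mutual similarity $2\Delta+1$. For each edge $uv$, put similarity $1$ between an object of $Z_u$ and an object of $Z_v$. We call these objects \emph{ports}, and we use no object twice. All other entries are zero, so $\|A\|_1=\mathcal O(N)$. Listing the sets along the paths of a largest linear forest, with the relevant ports at their ends, shows that $\OPT\le2(|E|-\varphi)$.

Conversely, let $R$ be Robinson for some order. Call $Z_v$ \emph{broken} if it is not an interval. Let $F$ consist of the edges $uv$ for which $Z_u$ and $Z_v$ are unbroken and next to each other. Then $F$ is a linear forest. We split the error on each unordered pair as
\[
 |a-r|=|\min(a,1)-\min(r,1)|+|(a-1)_+-(r-1)_+|.
\]

If $Z_v$ is broken, there are $x<z<y$ with $x,y\in Z_v$ and $z\notin Z_v$. Since $R(x,z)\ge R(x,y)$, the second terms for $\{x,y\}$ and $\{x,z\}$ add up to at least $2\Delta$. Each pair is used by at most two broken sets. So the second terms pay one unit for every edge incident to a broken set.

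Now let $uv\notin F$ be an edge with both sets unbroken, and let $x,y$ be its ports. Some object $z$ lies between the two sets. If the set containing $z$ is unbroken, we choose $z$ not to be a port. Then $A(x,z)=0$ and $R(x,z)\ge R(x,y)$, so the first terms for $\{x,y\}$ and $\{x,z\}$ add up to at least $1$. By the choice of $z$, no pair is used for two such edges.

Thus $\|A-R\|_1\ge2(|E|-|F|)$. The assumed guarantee gives $\E[\varphi-|F|]\le\gamma(\OPT+\|A\|_1)/2=\mathcal O(\gamma N)$. For small $\gamma$, Markov's inequality gives a $(1+\beta)$-approximate tour with probability at least $2/3$.
\end{proof}

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:partition}}\label{app:partition}

Identify $\X$ with $\{0,\dots,n-1\}$ in the given order. We may assume that $n$ is a power of two, by appending objects that have zero rows in $Q$ and are copies of one object for $d$. For $J\subseteq\X$ and $c\in\X$, put
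\[
 \Phi(J,c)=\sum_{x\in J}d(x,c),\qquad\omega(J)=\min_c\Phi(J,c).
\]

\paragraph{A planar graph.}
We assign a center $c(J)$ to each dyadic interval $J$, from the top down. The center of $\X$ minimizes $\Phi(\X,\cdot)$. If $J$ has parent $J^+$ and $\Phi(J,c(J^+))\le2\omega(J)$, we keep $c(J)=c(J^+)$. Otherwise we let $c(J)$ minimize $\Phi(J,\cdot)$. In all cases $\Phi(J,c(J))\le2\omega(J)$. In particular $d(x,c(\{x\}))=0$, and for every $b\in\X$,
\begin{equation}\label{eq:center}
 |J|\,d(c(J),b)\le\Phi(J,c(J))+\Phi(J,b)\le3\Phi(J,b).
\end{equation}

Let $\Gamma$ be the graph on the dyadic intervals that joins each interval to its parent and to the adjacent intervals of the same size. This graph is planar. Give the edge $JJ'$ the length $d(c(J),c(J'))$, and let $\sigma$ be the graph distance. We identify $x$ with the leaf $\{x\}$, so that $d(x,y)\le\sigma(x,y)$.

Apply Theorem~\ref{thm:kpr} to $\Gamma$ and restrict the partition to the leaves. Its parts have $d$-diameter at most $\delta$. It remains to prove that
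\begin{equation}\label{eq:stretch}
 \sum_{x,y}Q(x,y)\,\sigma(x,y)\le C\sum_{x,y}Q(x,y)\,d(x,y).
\end{equation}

\paragraph{Dyadic intervals.}
When the center changes at $J$, the value of $\Phi(J,\cdot)$ is at least halved. By the triangle inequality, in either case
\[
 |J|\,d(c(J),c(J^+))\le3\big(\Phi(J,c(J^+))-\Phi(J,c(J))\big).
\]
Summed over the dyadic intervals strictly inside a dyadic interval $J_0$, the right-hand side telescopes. Hence
\begin{equation}\label{eq:tree}
 \sum_{J\subsetneq J_0}|J|\,d(c(J),c(J^+))\le3\Phi(J_0,c(J_0))\le6\omega(J_0).
\end{equation}
In particular, $\sum_{x\in J_0}\sigma(x,J_0)\le6\omega(J_0)$.

\paragraph{Arbitrary intervals.}
We claim that for every interval $I$ there is a node $J_I$ of $\Gamma$ with
\begin{equation}\label{eq:interval}
 \sum_{x\in I}\sigma(x,J_I)\le42\,\omega(I).
\end{equation}
Let $b$ minimize $\Phi(I,\cdot)$, and decompose $I$ into its maximal dyadic subintervals, which we call \emph{pieces}. Let $J_I=J_0$ be a largest piece, and let $J_1,J_2,\dots$ be the pieces to its right, in order. Then $|J_1|\le|J_0|$ and $|J_{l+1}|\le|J_l|/2$ for $l\ge1$.

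For $l\ge1$, the dyadic interval of size $|J_l|$ immediately to the left of $J_l$ lies in $J_{l-1}$. Descend from $J_{l-1}$ to this interval, through nodes of size at least $|J_l|$, and then cross to $J_l$. By \eqref{eq:tree} and \eqref{eq:center},
\[
 |J_l|\,\sigma(J_{l-1},J_l)\le9\Phi(J_{l-1},b)+3\Phi(J_l,b).
\]
The pieces from $J_l$ onwards contain at most $2|J_l|$ objects. The same estimates hold to the left of $J_0$. Therefore the sum of $|J|\,\sigma(J_0,J)$ over all pieces $J$ is at most $36\Phi(I,b)$. By \eqref{eq:tree}, moving each object up to its own piece costs at most $6\Phi(I,b)$ more. This proves \eqref{eq:interval}.

\paragraph{From balls to pairs.}
Fix $t\ge0$, and let $I_w$ be the ball $N_t(w)$ of $Q$. Consider a pair $x<y$ with $Q(x,y)>t$, and put $\ell=y-x$. Choose $w$ uniformly among the points of $[x,y]$ that are at least $\lfloor\ell/3\rfloor$ away from both ends. There are at least $(\ell+3)/3$ such points. Since $Q$ is Robinson, $x,y\in I_w$. We bound
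\[
 \sigma(x,y)\le\sigma(x,J_{I_w})+\sigma(y,J_{I_w})
\]
and average over $w$.

Fix an object $x$ and a point $w$, with $a=|w-x|$. The point $w$ can be chosen for a pair with endpoint $x$ only if the length $\ell$ of that pair satisfies $a\le\ell\le3a+2$. So the total coefficient of $\sigma(x,J_{I_w})$ is at most $2(2a+3)\cdot3/(a+3)\le12$. Using \eqref{eq:interval} and $\omega(I_w)\le\Phi(I_w,w)$, we get
\[
 \sum_{x<y:\,Q(x,y)>t}\sigma(x,y)\le12\cdot42\sum_w\sum_{x\in I_w}d(x,w).
\]
Integrating over $t$ proves \eqref{eq:stretch}. \qed

\subsection{Proof of Proposition~\ref{prop:scales}}\label{app:scales}

Let $R^*\in\cM$ be an optimal fit, so that $\|R^*\|\le2\|A\|$. Fix a Robinson order for $R^*$, and let $\dist$ be the distance between positions on the line or on the circle. Balls in this proof are those of $R^*$ unless stated otherwise.

For $0<i<m$, let $\theta_i^*(x)$ be the $r_i$-th largest entry of $R^*_x$. A ball around $x$ that contains $y$ has at least $\dist(x,y)$ elements other than $x$. Hence
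\begin{equation}\label{eq:long}
 \dist(x,y)\ge r_i\quad\Longrightarrow\quad R^*(x,y)\le\theta_i^*(x).
\end{equation}

\paragraph{The shift.}
If $\alpha_1\ge\alpha_2\ge\dots\ge0$, then $r\alpha_r^p\le2\sum_{r/2<j\le r}\alpha_j^p$. So the sum of $r\alpha_r^p$ over all powers of two $r$ is at most $2\sum_j\alpha_j^p$. The $M^2$ shifts use disjoint sets of powers of two. Since $c_i=Mr_i$, some shift satisfies
\[
 \Lambda:=\sum_{0<i<m}c_i\sum_x\big(\theta_i(x)^p+\theta_i^*(x)^p\big)\lesssim\|A\|^p/M.
\]
We fix this shift, and call a quantity \emph{negligible} if it is $\lesssim\Lambda$. For $i\ge2$, row $x$ of $A_i$ is bounded by $\theta_{i-1}(x)$. So $\sum_{i\ge2}c_{i-1}\hgt(A_i)$ is negligible.

\paragraph{The matrices $A_i$.}
Call a pair \emph{$i$-capped} if $A(x,y)>\theta_{i-1}(x)$ or $A(x,y)>\theta_{i-1}(y)$, and assign it to an endpoint where this inequality holds. For $i\ge2$, each object is assigned fewer than $r_{i-1}$ such pairs. No pair is $1$-capped.

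Say that a pair has \emph{level $i$} if it is not $i$-capped and $A_i(x,y)>0$. In that case $A_i(x,y)=A(x,y)$. A pair has at most one level. The capped pairs contribute a negligible amount to $\sum_i\|A_i\|^p$, so this sum is $\lesssim\|A\|^p$.

We have $0\le\max_iA_i\le A$, with equality on the right for pairs that have a level. Consider a pair with $A(x,y)>0$ and no level. After exchanging $x$ and $y$ if necessary, $\theta_i(x)<A(x,y)\le\theta_i(y)$ for some $0<i<m$.
\begin{itemize}
\item If $\dist(x,y)<r_i$, then $A(x,y)^p\le\theta_i(y)^p$, and there are at most $2r_i$ such $x$ for each $y$.
\item Otherwise \eqref{eq:long} gives $A(x,y)^p\lesssim|A(x,y)-R^*(x,y)|^p+\theta_i^*(x)^p$, and there are fewer than $r_i$ such $y$ for each $x$.
\end{itemize}
Hence $\|A-\max_iA_i\|^p\lesssim\cE$.

\paragraph{The partitions.}
For $0<i<m$, let $\cP_i$ consist of blocks of $c_i$ consecutive objects, where blocks at the two ends may be shorter. On the line, we use one offset for all $i$, chosen uniformly modulo $c_{m-1}$. On the circle, we start all the partitions at one uniformly random gap, and use the resulting linear order. Since $c_i$ divides $c_{i+1}$ for $i<m-1$, property~1 holds. Moreover, $\cP_i$ separates $x$ and $y$ with probability at most $2\dist(x,y)/c_i$. Recall also that $c_i\le n/4$ for $0<i<m$.

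\paragraph{Flattening $R^*$ near the diagonal.}
Let $F_1=R^*$. For $i\ge2$ put $r=r_{i-1}$ and $\theta^*=\theta^*_{i-1}$. A \emph{window} is a set $V$ of $r+1$ consecutive objects, and $R^*(V)$ denotes the entry between its two ends. For $x\ne y$ define
\[
 F_i(x,y)=\begin{cases}R^*(x,y)&\text{if }\dist(x,y)\ge r,\\ \max\{R^*(V):V\text{ a window containing }x,y\}&\text{otherwise.}\end{cases}
\]
The two formulas agree at distance $r$. As $y$ moves away from $x$ in either direction, the set of windows shrinks. So the row is non-increasing up to distance $r$, and from there on it agrees with $R^*$. Therefore $F_i$ is Robinson, of the same kind and for the same order as $R^*$.

We claim that
\begin{equation}\label{eq:height}
 \hgt(F_i)\le3\sum_x\theta^*(x)^p.
\end{equation}
Entries of row $x$ at distance at least $r$ are bounded by \eqref{eq:long}. For the others, let $V\ni x$ be a window with ends $u,v$, and let $0\le t<R^*(u,v)$. There are two cases.
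\begin{itemize}
\item Both $N_t(u)$ and $N_t(v)$ contain $V$. Then $N_t(x)$ contains $u$ and $v$, so it has at least $r+1$ elements, and $t<\theta^*(x)$.
\item One of them, say $N_t(u)$, does not contain $V$. This can happen only on the circle, and then $N_t(u)$ contains $\X\setminus V$. By \eqref{eq:long}, every $z$ with $\dist(z,u)>r$ satisfies $\theta^*(z)>t$. There are at least $n/2$ such objects, so $t^p\le\frac2n\sum_z\theta^*(z)^p$.
\end{itemize}
Summing over $x$ proves \eqref{eq:height}.

\paragraph{The matrices $R_i^*$.}
Put $R_m^*=F_m$. For $i<m$, let $R_i^*$ vanish between different blocks of $\cP_i$. For $x<y$ in one block, let
\[
 R_i^*(x,y)=\min\{F_i(x',y'):x\le x'<y'\le y\}.
\]
Then $R_i^*\in\cM_i$ and $R_i^*\le F_i$. By \eqref{eq:height}, $\sum_{i\ge2}c_{i-1}\hgt(R_i^*)$ is negligible.

Put $r_0=1$ and $r_m=\infty$. We claim that if $i<m$, the objects $x<y$ lie in one block of $\cP_i$, and $\dist(x,y)\ge r_{i-1}$, then
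\begin{equation}\label{eq:agree}
 0\le R^*(x,y)-R_i^*(x,y)\le\max\{\theta_i^*(x),\theta_i^*(y)\}.
\end{equation}
The first inequality is clear. For the second, we may assume that $R^*(x,y)$ exceeds the maximum on the right. Let $t$ lie strictly between these two numbers.

The balls $N_t(x)$ and $N_t(y)$ have at most $r_i$ elements each, and both contain $x$ and $y$. They are too small to go around the circle, so they contain the segment $[x,y]$ of the block. Let $w$ lie in this segment. If $z\in N_t(w)$ lies outside the segment, then $N_t(z)$ contains $z$ and $w$, and hence $x$ or $y$. Thus $N_t(w)\subseteq N_t(x)\cup N_t(y)$. So $N_t(w)$ has at most $2r_i$ elements and contains $x$ and $y$, which means that it also contains the segment.

Hence $R^*>t$ on all pairs of the segment. The same holds for $F_i$, because any pair of the segment at distance less than $r_{i-1}$ lies in a window inside the segment. Letting $t$ increase to $R^*(x,y)$ gives $R_i^*(x,y)=R^*(x,y)$, which proves \eqref{eq:agree}.

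\paragraph{The total loss.}
We bound the expectation of $\sum_i\|A_i-R_i^*\|^p$ by dividing the pairs at scale $i$ into three types.

\emph{(a) The pair is $i$-capped, or $\dist(x,y)<r_{i-1}$.} Then $i\ge2$, and these pairs can be assigned to endpoints so that each object receives at most $3r_{i-1}$ of them. They contribute $\lesssim r_{i-1}(\hgt(A_i)+\hgt(R_i^*))$, which is negligible when summed over $i$. For every other pair, either $A_i(x,y)=0$ or the pair has level $i$.

\emph{(b) The pair is not of type (a), and $\dist(x,y)\ge r_i$.} Then $i<m$. By \eqref{eq:long}, $R_i^*(x,y)\le\theta_i^*(x)$, and row $x$ of $R_i^*$ has at most $c_i$ nonzero entries. If the pair has level $i$, then
\[
 A_i(x,y)^p\lesssim|A(x,y)-R^*(x,y)|^p+\theta_i^*(x)^p,
\]
and there are fewer than $r_i$ such $y$ for each $x$. A pair has at most one level, so type (b) contributes $\lesssim\cE$ in total.

\emph{(c) The pair is not $i$-capped, and $r_{i-1}\le\dist(x,y)<r_i$.} A pair is of this type for at most one $i$. If $i=m$, the error at this pair is $|A(x,y)-R^*(x,y)|$. Let $i<m$. With probability at most $2/M$ the pair is separated by $\cP_i$, and then the error is at most $A(x,y)$. Otherwise, by \eqref{eq:scales} and \eqref{eq:agree}, the error is at most
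\[
 |A(x,y)-R^*(x,y)|+\max\{\theta_i(x),\theta_i(y)\}+\max\{\theta_i^*(x),\theta_i^*(y)\}.
\]
Each object lies in at most $2r_i$ such pairs. So type (c) contributes $\lesssim\cE$ in expectation.

We fix partitions for which the sum is at most its expectation. The height terms of the losses are negligible for $i\ge2$ and vanish for $i=1$. Hence $\sum_i\cE_i\lesssim\cE$, which completes property~3.

\paragraph{Cut and heterogeneity.}
Since $R_i^*$ vanishes between the parts of $\cP_i$, we have $\cut(A_i,\cP_i)\le\cE_i$. Also,
\[
 \het(A_i,\cP_{i-1})\lesssim\het(R_i^*,\cP_{i-1})+\|A_i-R_i^*\|^p.
\]
Fix $u$ and $0\le t<\max_xR_i^*(x,u)$, and let $f(x)=\one[R_i^*(x,u)>t]$. This is the indicator of an arc with the point $u$ removed, so it is non-constant on at most three blocks $Z$ of $\cP_{i-1}$. On each of them,
\[
 \frac1{|Z|}\sum_{x,y\in Z}|f(x)-f(y)|\le|Z|-1\le c_{i-1}-1.
\]
Integrate against $dt^p$, use $|a-b|^p\le|a^p-b^p|$ for $a,b\geq 0$, and sum over $u$. This gives $\het(R_i^*,\cP_{i-1})\le3(c_{i-1}-1)\hgt(R_i^*)\le3\cE_i$, and proves property~2. \qed

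\end{document}
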